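\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\st}{\mathrm{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic genus is not topological]
{The Elliptic Genus of Log-Terminal Varieties is not Topological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totaro asked for a definition of the elliptic genus on a topologically
defined class of singular spaces which contains the log-terminal varieties.
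We show that no such definition can depend only on the stratified space and
the homotopy classes of almost complex structures on its strata. We construct
a projective threefold with a crepant resolution which has the same such data
as a smooth projective threefold, but a different elliptic genus. We deduce
that a Chern number which has a topological extension compatible with crepant
resolutions must come from the Ochanine genus twisted by the canonical class.
In dimensions two and three the converse also holds.
\end{abstract}

\maketitle

\section{Introduction}

The Chern numbers of a complex manifold are determined by topological data,
namely the underlying manifold and the homotopy class of its almost complex
structure. Goresky and MacPherson asked which of these numbers make sense for
singular varieties. Their own example, the intersection homology signature
\cite{GM}, agrees with the signature of every small resolution and is defined
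by topology alone.

Totaro \cite{Totaro} proved that a Chern number compatible with small
resolutions has to come from the complex elliptic genus. Borisov and Libgober
\cite{BL} then defined the elliptic genus of every projective variety with
log-terminal singularities, compatibly with all crepant resolutions (see also
\cite{Wang}). Their formula involves a resolution and its discrepancies, so
it is algebraic in nature. In his address to the 2002 Congress, Totaro posed
the problem of defining this genus on a topologically defined class of
singular spaces that includes the log-terminal ones \cite[Section 4]{ICM}.

In this paper we show that this is impossible, in the following precise sense.

\begin{definition}\label{def.equiv}
A homeomorphism $f\colon X\to X'$ of normal complex projective varieties is a
\emph{topological equivalence} if $X$ and $X'$ have algebraic Whitney
stratifications, with no strata of complex codimension one, with the following
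property. The map $f$ takes each stratum diffeomorphically onto a stratum, and
takes its complex structure to an almost complex structure homotopic to that
of the image.
\end{definition}

Write $e$ for the Euler characteristic and $e_{\st}$ for the stringy Euler
number. The latter is a specialization of the elliptic genus.

\begin{theorem}\label{thm.main}
There are a smooth projective threefold $M$ and projective threefolds $X_1$,
$X_2$ with isolated hypersurface singularities, both topologically equivalent
to $M$, such that
\begin{enumerate}
\item $X_1$ has a projective crepant resolution $Y$, and $e(Y)\neq e(M)$;
\item $X_2$ has terminal singularities, and $e_{\st}(X_2)\neq e(M)$.
\end{enumerate}
Consequently, in every dimension $n\geq3$, no extension of the elliptic genus
to log-terminal varieties which is compatible with crepant resolutions is
invariant under topological equivalence.
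\end{theorem}

Part (1) excludes all possible extensions at once, and makes no use of the
formula in \cite{BL}. Part (2) shows that the genus of \cite{BL} does not
become topological when it is restricted to terminal singularities. It does
not do so on Calabi--Yau varieties either, as we show with two quintic
threefolds.

One is led to ask how much of the elliptic genus survives. Call a rational
linear combination $\lambda$ of Chern numbers of $n$-folds \emph{topological}
if there is a function $\Lambda$ on projective log-terminal $n$-folds which is
invariant under topological equivalence and satisfies $\Lambda(X)=\lambda(Y)$
for every projective crepant resolution $Y\to X$. Let $g(x)=x+\cdots$ be the
odd power series with $g'^2=1-2\delta g^2+\epsilon g^4$. For a manifold $Y$
with Chern roots $x_i$, put
\begin{equation}\label{eq.ochanine}
\psi(Y)=\int_Y \exp(kc_1(Y))\prod_i\frac{x_i}{g(x_i)}
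\ \in\ \QQ[k,\delta,\epsilon].
\end{equation}
At $k=0$ this is the Ochanine genus of the underlying oriented manifold.

\begin{theorem}\label{thm.chern}
Let $n\geq2$. Every topological combination of Chern numbers of $n$-folds is a
linear combination of the coefficients of $\psi$. The numbers $c_1^n$ and
$c_1^{n-2}c_2$ are topological. For $n\leq3$ they span all topological
combinations.
\end{theorem}

For $n\geq4$ there is a gap between the two bounds, which we do not close.

Several earlier results are related to ours. Chern numbers of smooth varieties
are usually not diffeomorphism invariants (cf.~\cite{Kotschick}), but in such
examples the diffeomorphism does not preserve the almost complex structure.
On the local side, the topological zeta function of a germ is not determined
by its topological type \cite{ACLM}. The closest antecedent is the calculation
of Dais and Roczen \cite{DR}, by which a threefold $A_{2j}$ singularity has a
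non-integral stringy Euler number, although its link is a sphere
\cite{Brieskorn}. This already suggests that the formula of \cite{BL} is not
topological. However, these singularities have no crepant resolution, so they
put no constraint on other extensions of the elliptic genus, and a local
calculation does not by itself produce two equivalent projective varieties.

Our global construction combines two known devices. Libgober and Wood
\cite{LW} obtained diffeomorphic complete intersections by matching power sums
of their degrees. Libgober \cite{Libgober} used singular points with spherical
links to remove middle homology from hypersurfaces. We match all invariants of
two complete intersections except the third Betti number, and then remove the
excess from one of them by means of singular points which have both spherical
links and crepant resolutions.

The paper is arranged as follows. Section \ref{sec.prelim} recalls the facts
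on elliptic genera, six-manifolds and links that we use. In Section
\ref{sec.local} we study the singular points which enter the construction.
Theorem \ref{thm.main} is proved in Section \ref{sec.global}, which also
contains the example of quintics. Theorem \ref{thm.chern} is proved in Section
\ref{sec.chern}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Complex elliptic genus}
Let $\sigma$, $\zeta$, $\wp$ be the Weierstrass functions with invariants
$g_2$, $g_3$, and put
$$
\Phi(x)=\frac{\sigma(z-x)}{\sigma(z)\sigma(x)}\exp(\zeta(z)x).
$$
The complex elliptic genus of Krichever and H\"ohn is
$$
\varphi(Y)=\int_Y\exp(kc_1(Y))\prod_i x_i\Phi(x_i).
$$
From $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$ and the addition formula for
$\sigma$ one gets
\begin{gather}
\log\bigl(x\Phi(x)\bigr)=\log\frac{x}{\sigma(x)}
+\sum_{j\geq2}(-1)^{j-1}\wp^{(j-2)}(z)\frac{x^j}{j!},\label{eq.log}\\
\Phi(x)\Phi(-x)=\wp(z)-\wp(x).\label{eq.product}
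\end{gather}
Put $a=\wp(z)$ and $b=\wp'(z)$. Since $g_3=4a^3-g_2a-b^2$, the genus $\varphi$
takes values in the polynomial ring $\QQ[k,a,b,g_2]$, whose generators have
degrees $1,2,3,4$.

Two smooth projective varieties related by a \emph{classical flop} are small
resolutions of one projective variety, whose singularities are locally the
product of a threefold node and a smooth variety. In particular, they are
crepant resolutions of the same log-terminal variety.

\begin{theorem}[{\cite[Theorem 4.1]{Totaro}}]\label{thm.totaro}
The homomorphism $\varphi\colon MU_*\otimes\QQ\to\QQ[k,a,b,g_2]$ is
surjective. Its kernel is spanned by the differences of smooth projective
varieties related by a classical flop.
\end{theorem}

\subsection{Singular varieties}
Let $X$ be a projective log-terminal $n$-fold. Let $\pi\colon Y\to X$ be a
resolution whose exceptional divisor $\bigcup E_i$ has simple normal
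crossings, and write $K_Y=\pi^*K_X+\sum\alpha_iE_i$. The stringy Euler number
\cite{Batyrev} is
\begin{equation}\label{eq.stringy}
e_{\st}(X)=\sum_J e(E_J^\circ)\prod_{i\in J}\frac1{\alpha_i+1},
\end{equation}
where $E_J^\circ$ is the set of points of $Y$ which lie on $E_i$ exactly for
$i\in J$. It does not depend on $\pi$. A resolution is \emph{crepant} if
$K_Y=\pi^*K_X$.

We normalize the elliptic genus $\Ell(X;y,q)$ of \cite{BL} so that it is the
usual two-variable elliptic genus when $X$ is smooth. We need two facts from
\cite[Section 3]{BL}. First, $\Ell(X)=\Ell(Y)$ for every crepant resolution
$Y\to X$. Second, $y^{n/2}\Ell(X;y,0)$ is the specialization $E_{\st}(X;y,1)$
of Batyrev's stringy $E$-function, whose value at $y=1$ is $e_{\st}(X)$. So
varieties with different stringy Euler numbers have different elliptic genera.

\subsection{Six-manifolds}
We use the following part of Wall's classification.

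\begin{theorem}[{\cite[Theorem 5]{Wall}}]\label{thm.wall}
A closed, oriented, simply connected spin six-manifold with torsion-free
homology is determined, up to orientation-preserving diffeomorphism, by its
third Betti number and by the group $H^2(\,\cdot\,,\ZZ)$ together with the
triple cup product and the linear form given by $p_1$.
\end{theorem}

\begin{lemma}[{cf.~\cite[Theorem 9]{Wall}}]\label{lem.acs}
Let $N$ be an oriented six-manifold, not necessarily compact, such that
$H^2(N,\ZZ)$ is torsion-free. Two almost complex structures on $N$ which induce
the given orientation and have the same first Chern class are homotopic.
\end{lemma}

\begin{proof}
Up to homotopy, such structures are sections of a bundle with fiber
$SO(6)/U(3)=\PP^3$. The only nonzero homotopy group of $\PP^3$ in degrees at
most six is $\pi_2=\ZZ$. So two sections are homotopic if and only if their
difference class $d\in H^2(N,\ZZ)$ vanishes. The map
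$\pi_2(SO(6)/U(3))\to\pi_1(U(3))$ is injective with image of index two. Hence
the first Chern classes differ by $\pm2d$.
\end{proof}

\subsection{Links}\label{sub.links}
We call an isolated hypersurface singularity of dimension three
\emph{spherical} if its link is diffeomorphic to $S^5$. The link of any such
hypersurface singularity is simply connected, and it is a homology sphere
exactly when the characteristic polynomial of the monodromy takes the value
$\pm1$ at $1$ \cite[Theorems 5.2 and 8.5]{Milnor}. In that case it is
diffeomorphic to $S^5$ \cite{Smale}.

For $x_1^{a_1}+\dots+x_4^{a_4}$ the Milnor number is $\mu=\prod(a_i-1)$. The
eigenvalues of the monodromy are the products
$\omega_1\omega_2\omega_3\omega_4$ with $\omega_i^{a_i}=1$ and
$\omega_i\neq1$ (cf.~\cite{Brieskorn}, \cite[Theorem 9.1]{Milnor}).

\section{Canonical singularities with spherical links}\label{sec.local}

In this section we exhibit singular points which look like smooth points
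topologically, but make a different contribution to the stringy Euler number.
The main example belongs to a family of links that is familiar in Sasakian
geometry (cf.~\cite{BGK}). It is singled out by the identity
$$
\frac12+\frac13+\frac1{11}+\frac1{13}=1+\frac1{858},
\qquad 858=2\cdot3\cdot11\cdot13.
$$

\begin{proposition}\label{prop.crepant}
The singularity
\begin{equation}\label{eq.giuga}
U=\{x_1^2+x_2^3+x_3^{11}+x_4^{13}=0\}\subset\CC^4
\end{equation}
is spherical and has Milnor number $240$. It has a crepant resolution which is
the blowup of an ideal cosupported at the origin. The fiber of this resolution
over the origin has Euler characteristic $241$.
\end{proposition}

\begin{proof}
The eigenvalues of the monodromy are the $240$ primitive roots of unity of
order $858$. As $858$ is not a prime power, the corresponding cyclotomic
polynomial takes the value $1$ at $1$. This proves the first statement.

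Let $F$ be the polynomial in \eqref{eq.giuga}, let $a_i$ be its exponents, and
put $w_i=858/a_i$. Then
$$
(w_1,w_2,w_3,w_4)=(429,286,78,66),\qquad \sum w_i=859.
$$
Let $U^*=U\setminus\{0\}$. The weighted blowup of $U$ with weights $w_i$ is
$$
V=(U^*\times\CC)/\CC^*,\qquad t\cdot(u_i,s)=(t^{w_i}u_i,t^{-1}s),
$$
mapped to $U$ by $x_i=s^{w_i}u_i$. This map is an isomorphism over $U^*$. Its
exceptional divisor is $E=\{s=0\}=U^*/\CC^*$, and $-E$ is relatively ample.

At every point of $U^*$ at least two coordinates are nonzero, say $u_l$ and
$u_m$. Let $u_i$, $u_j$ be the other two. Since $\partial F/\partial u_m\neq0$,
the functions $u_i,u_j,s$ give local coordinates on the slice $u_l=1$. Locally,
$V$ is the quotient of this slice by a finite cyclic stabilizer, which acts
diagonally. The generator
$dx_i\wedge dx_j\wedge dx_l/(\partial F/\partial x_m)$ of the dualizing sheaf
of $U$ pulls back to
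$$
\frac{w_l\,s^{w_i+w_j+w_l-1}}{a_m\,s^{858-w_m}\,u_m^{a_m-1}}\,
du_i\wedge du_j\wedge ds
=\frac{w_l}{a_m\,u_m^{a_m-1}}\,du_i\wedge du_j\wedge ds.
$$
This form is invariant and nowhere zero. So the stabilizers lie in $SL_3$, and
$V\to U$ is crepant.

The same charts show that the divisors $s=0$ and $u_i=0$ make $V$ a toroidal
embedding without self-intersection \cite[Chapter II]{KKMS}. Since the
stabilizers lie in $SL_3$, its maximal cones are cones over lattice triangles
at height one. Perform star subdivisions at all the lattice points of these
triangles which are not vertices, one after another. A lattice triangle with no
lattice points besides its vertices is unimodular. We therefore obtain a
crepant resolution $\widetilde U\to V$, which is an isomorphism outside $E$.
At each step the negative of the new exceptional divisor is relatively ample.
Hence $\widetilde U\to U$ has a relatively ample divisor whose negative is
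effective and supported over the origin. So $\widetilde U$ is the blowup of an
ideal cosupported there.

Over a point of $V$ with stabilizer of order $r$, the Euler characteristic of
the fiber of $\widetilde U\to V$ is the number of maximal cones into which the
corresponding cone has been divided. This number is $r$.

The $a_i$ are pairwise coprime, so the functions $v_i=u_i^{a_i}$ identify $E$
with the plane $\sum v_i=0$ in $\PP^3$. The stabilizer of a point of $E$ has
order $\prod_{v_i=0}a_i$. The four lines $v_i=0$ are in general position.
Their complement has Euler characteristic $1$, and each line minus its three
points of intersection with the others has Euler characteristic $-1$. So the
Euler characteristic of the fiber over the origin is
$$
1-\sum_ia_i+\sum_{i<j}a_ia_j=1-29+269=241.\qedhere
$$
\end{proof}

The terminal examples are the singularities $A_{2j}$. Their stringy Euler
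numbers were found in \cite{DR}, and we repeat the short calculation.

\begin{proposition}\label{prop.terminal}
For $j\geq1$ the singularity $x^2+y^2+z^2+w^{2j+1}=0$ is spherical and
terminal, and has Milnor number $2j$. The fiber over the singular point
contributes $1+\frac{2j}{2j+3}$ to \eqref{eq.stringy}.
\end{proposition}

\begin{proof}
The characteristic polynomial of the monodromy is $(t^{2j+1}+1)/(t+1)$, so the
singularity is spherical.

Blowing up the singular point produces an exceptional quadric cone, at whose
vertex the threefold has a singularity $A_{2j-2}$. After $j$ such blowups the
threefold is smooth. One more blowup, at the vertex of the last cone, gives a
chain of exceptional divisors $E_1,\dots,E_{j+1}$ with simple normal
crossings. The discrepancy of $E_i$ is $i$ for $i\leq j$, and that of $E_{j+1}$
is $2j+2$. The surfaces $E_1,\dots,E_j$ are $\PP^1$-bundles over a conic,
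$E_{j+1}$ is a plane, and consecutive divisors meet in a conic. So the open
parts of $E_1$ and $E_{j+1}$ have Euler characteristics $2$ and $1$, and those
of the other divisors have Euler characteristic $0$. The contribution is
$$
\frac22+\frac1{2j+3}+\sum_{i=1}^{j-1}\frac2{(i+1)(i+2)}
+\frac2{(j+1)(2j+3)}=2-\frac3{2j+3}.\qedhere
$$
\end{proof}

\section{Singular threefolds equivalent to smooth ones}\label{sec.global}

The goal of this section is Theorem \ref{thm.main}. We first give a numerical
criterion for topological equivalence, and then find threefolds which meet it.

Let $W\subset\PP^{r+3}$ be a smooth four-dimensional complete intersection of
multidegree $(d_1,\dots,d_{r-1})$. Equations of degree one are allowed. Let
$X\subset W$ be cut out by a form of degree $d_r$. We call $X$
\emph{admissible} if all of its singular points are isolated and spherical. In
particular, $X$ may be smooth. Put
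$$
d(X)=\prod_{i=1}^rd_i,\qquad s_j(X)=r+4-\sum_{i=1}^rd_i^{\,j},
$$
and let $h$ be the hyperplane class.

On the smooth locus of $X$, the tangent bundle is stably equal to
$(r+4)\mathcal O(1)-\sum\mathcal O(d_i)$. So there we have $c_1=s_1h$ and
$p_1=s_2h^2$. A nearby smooth hypersurface of $W$ is obtained from $X$ by
replacing a contractible neighborhood of each singular point $p$ with a Milnor
fiber, which has Euler characteristic $1-\mu_p$. Newton's formula for $c_3$
then gives
\begin{equation}\label{eq.euler}
e(X)=\frac{d(X)}6\bigl(s_1^3-3s_1s_2+2s_3\bigr)+\sum_p\mu_p.
\end{equation}

\begin{proposition}\label{prop.criterion}
Let $X$ and $X'$ be admissible threefolds with the same values of $d$, $s_1$,
$s_2$ and $e$. Assume that $s_1$ is even. Then there is a topological
equivalence $X\to X'$ which preserves $h$.
\end{proposition}

\begin{proof}
A neighborhood of each singular point of $X$ is homeomorphic to the cone over
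its link, by a map which is a diffeomorphism away from the vertex
\cite[Theorem 2.10]{Milnor}. Identify each link with $S^5$ and each cone with
a ball. This makes $X$ into a closed oriented smooth manifold $\widehat X$,
whose smooth structure extends that of the smooth locus of $X$.

The complement $W\setminus X$ is smooth and affine of dimension four. By the
Lefschetz theorem \cite[Theorem 7.4]{Morse}, the pair $(W,X)$ is
$3$-connected. So $\widehat X$ is simply connected, $H_2(\widehat X,\ZZ)=\ZZ$
and $H^2(\widehat X,\ZZ)=\ZZ h$. By Poincar\'e duality and the universal
coefficient theorem, its homology is torsion-free and $b_3=4-e(X)$. We have
$h^3=d(X)$.

Removing finitely many points from a six-manifold does not change its
cohomology in degrees at most four. Therefore $p_1(\widehat X)=s_2h^2$, and
$w_2(\widehat X)$ is the reduction of $s_1h$, which is zero.

All this applies to $X'$ as well. By Theorem \ref{thm.wall} there is an
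orientation-preserving diffeomorphism $f\colon\widehat X\to\widehat X'$. It
preserves $h$, because $h$ is the only generator of $H^2$ with positive cube.

Let $S\subset X$ be the union of the singular set of $X$ and the preimage of
the singular set of $X'$. Stratify $X$ by the points of $S$ and their
complement, and $X'$ in the same way using $f(S)$. On $X\setminus S$ we have
the complex structure of $X$ and the pullback of that of $X'$. They induce the
same orientation, and both have first Chern class $s_1h$. By Lemma
\ref{lem.acs} they are homotopic.
\end{proof}

The next lemma shows that a hypersurface of large degree has room for as many
singular points as we need.

\begin{lemma}\label{lem.bertini}
Fix a smooth projective fourfold $W\subset\PP^N$ and positive integers $C$ and
$\mu$. For all sufficiently large $D$ the following holds. Given any list of
at most $CD$ isolated hypersurface singularities of dimension three with
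Milnor numbers at most $\mu$, some form of degree $D$ cuts out on $W$ a
hypersurface whose singular points are, up to analytic isomorphism, exactly
those of the list.
\end{lemma}

\begin{proof}
Put $\rho=\mu+2$ and $m=\lceil\sqrt{CD}\,\rceil$. Each germ in the list is
$(\mu+1)$-determined, so it is determined by its equation modulo the $\rho$-th
power of the maximal ideal.

Choose linear forms $\ell_0,\ell_1,\ell_2$ such that
$(\ell_1/\ell_0,\ell_2/\ell_0)$ maps $W\setminus\{\ell_0=0\}$ dominantly to
$\CC^2$. The image contains a grid
$\{\beta_1,\dots,\beta_m\}\times\{\gamma_1,\dots,\gamma_m\}$. Choose a point
$p_{ij}\in W$ over each $(\beta_i,\gamma_j)$. The form
$$
\prod_{i'\neq i}(\ell_1-\beta_{i'}\ell_0)^\rho
\prod_{j'\neq j}(\ell_2-\gamma_{j'}\ell_0)^\rho
$$
is nonzero at $p_{ij}$ and vanishes to order at least $\rho$ at all the other
chosen points.

Assign one of these points to each singularity in the list. Let $Z\subset W$
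be the subscheme defined by the $\rho$-th powers of the maximal ideals of the
assigned points. Multiplying the forms above by forms of degree $\rho-1$, we
see that forms of degree $D_0=2\rho(m-1)+\rho-1$ surject onto
$H^0(\mathcal O_Z(D_0))$. Hence the ideal sheaf $I_Z$ of $Z$ in $\PP^N$ is
$(D_0+1)$-regular. Since $D_0=O(\sqrt D)$, we have $D>D_0$ for large $D$. Then
there is a form $F_0$ of degree $D$ with the required jets along $Z$, and
$I_Z(D)$ is globally generated.

The linear system on $W$ spanned by $F_0$ and $H^0(I_Z(D))$ has no base points
outside $Z$. By Bertini's theorem its general member is smooth outside $Z$.
Along $Z$ it agrees with a nonzero multiple of $F_0$, so it has the required
singularities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Consider the following two multidegrees, each with $30$ entries:
$$
\mathbf a=(\underbrace{1,\dots,1}_{8},\underbrace{4,\dots,4}_{21},16),
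\qquad
\mathbf b=(\underbrace{2,\dots,2}_{22},\underbrace{8,\dots,8}_{8}).
$$
The multiplicities are read off from the polynomial
$$
(1-t)^2(2-t)(4-t)=8-22t+21t^2-8t^3+t^4.
$$
The products and power sums of the entries are
$$
\begin{array}{c|cccc}
 &\prod d_i&\sum d_i&\sum d_i^2&\sum d_i^3\\ \hline
\mathbf a&2^{46}&108&600&5448\\
\mathbf b&2^{46}&108&600&4272
\end{array}
$$
Let $W_{\mathbf a},W_{\mathbf b}\subset\PP^{34}$ be smooth complete
intersections of these multidegrees. Let $D$ be a large odd multiple of $15$,
and let $M\subset W_{\mathbf b}$ be a smooth hypersurface cut out by a form of
degree $D$.

Let $X\subset W_{\mathbf a}$ be any admissible threefold cut out by a form of
degree $D$. By the table, $X$ and $M$ have the same $d$, $s_1$ and $s_2$, and
$s_1=-73-D$ is even. By \eqref{eq.euler},
$$
e(X)-e(M)=\sum_p\mu_p-\Delta,\qquad\text{where }
\Delta=\frac{5448-4272}{3}\,2^{46}D=49\cdot2^{49}D.
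$$
By Proposition \ref{prop.criterion}, $X$ is topologically equivalent to $M$ as
soon as its Milnor numbers add up to $\Delta$.

The number $\Delta$ is linear in $D$ and divisible by $240$. So Lemma
\ref{lem.bertini} provides a threefold $X_1\subset W_{\mathbf a}$ with exactly
$\Delta/240$ singular points, all of type \eqref{eq.giuga}. It also provides a
threefold $X_2\subset W_{\mathbf a}$ with exactly $\Delta/2$ singular points,
all of type $A_2$. Both are admissible, and both are topologically equivalent
to $M$.

The ideal of Proposition \ref{prop.crepant} has finite colength. It therefore
defines an algebraic ideal sheaf on $X_1$ at each singular point. Blowing up
these ideals, we get a projective crepant resolution $Y\to X_1$. By
Propositions \ref{prop.crepant} and \ref{prop.terminal},
\begin{equation}\label{eq.defect}
e(Y)=e(X_1)+240\cdot\frac{\Delta}{240}=e(M)+\Delta,\qquad
e_{\st}(X_2)=e(M)+\frac25\cdot\frac\Delta2.
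\end{equation}
This proves (1) and (2).

For any smooth projective variety $Z$, the product of a topological
equivalence with the identity of $Z$ is again a topological equivalence. An
extension of the elliptic genus as in the theorem would thus take the same
value on $Y\times\PP^{n-3}$ and on $M\times\PP^{n-3}$. But these manifolds have
different Euler characteristics, and hence different elliptic genera.
\end{proof}

\begin{remark}
The equivalences constructed here are tame. They carry conical neighborhoods
of the singular points onto smooth balls in $M$, and they preserve the
hyperplane class. One may also mix the two kinds of singular points, trading
one point of type \eqref{eq.giuga} for $120$ points of type $A_2$. Each such
trade lowers $e_{\st}$ by $192$. So the number of different elliptic genera
among the threefolds equivalent to $M$ tends to infinity with $D$.
\end{remark}

If both varieties are allowed to be singular, there are much smaller examples.

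\begin{proposition}\label{prop.quintic}
There are two topologically equivalent quintic threefolds with terminal
singularities whose elliptic genera are different.
\end{proposition}

\begin{proof}
In $\PP^4$ with coordinates $t,x,y,z,w$ consider
\begin{align*}
X\colon\quad&t^3(x^2+y^2+z^2)+G(x,y,z,w)=0,\\
X'\colon\quad&t^3(x^2+y^2+z^2)+w^3(t^2+x^2+y^2)+w^2z^3+G'(x,y,z)=0,
\end{align*}
where $G$ and $G'$ are general quintic forms. The first linear system has the
single base point $(1:0:0:0:0)$, at which $X$ has a singularity $A_4$. The
second has the two base points $(1:0:0:0:0)$ and $(0:0:0:0:1)$, at which $X'$
has singularities $A_2$. By Bertini's theorem there are no other singular
points.

By \eqref{eq.euler}, $e(X)=e(X')=-200+4=-196$. So $X$ and $X'$ are
topologically equivalent by Proposition \ref{prop.criterion}. By Proposition
\ref{prop.terminal}, $e_{\st}(X)=-196+\frac47$ and
$e_{\st}(X')=-196+\frac45$.
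\end{proof}

\section{Topological Chern numbers}\label{sec.chern}

We now prove Theorem \ref{thm.chern}, starting with the upper bound.

\begin{proposition}\label{prop.upper}
A topological combination of Chern numbers is a linear combination of the
coefficients of $\psi$.
\end{proposition}

\begin{proof}
Let $\lambda$ be topological. It takes the same value on any two projective
crepant resolutions of one variety, so it is invariant under classical flops.
By Theorem \ref{thm.totaro}, $\lambda=\ell\circ\varphi$ for a linear form
$\ell$ on the degree $n$ part of $\QQ[k,a,b,g_2]$.

Let $Y\to X_1$ and $M$ be as in the proof of Theorem \ref{thm.main}. On both
$Y$ and $M$ we have $c_1=s_1h$. A general hyperplane section of $X_1$ misses
the singular points, so on both we also have $h\cdot p_1=s_2h^3$. Hence $Y$
and $M$ have the same numbers $c_1^3$ and $c_1c_2$. By \eqref{eq.defect} their
numbers $c_3$ differ by $\Delta$, so their numbers $\int\sum x_i^3$ differ by
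$3\Delta$. The coefficient of $x^3$ in \eqref{eq.log} is $b/6$. Therefore
$$
\varphi(Y)-\varphi(M)=\frac\Delta2\,b.
$$
For every smooth projective $Z$ of dimension $n-3$ we have
$\lambda(Y\times Z)=\lambda(M\times Z)$. Such varieties span the rational
complex cobordism group in their dimension, and $\varphi$ is surjective. So
$\ell$ vanishes on all multiples of $b$.

It remains to identify $\varphi$ modulo $b$. The derivatives of $\wp$ of odd
order are divisible by $\wp'$. By \eqref{eq.log}, the series $\Phi$ is
therefore odd modulo $b$. Put $g=1/\Phi$. Then \eqref{eq.product} gives
$\wp(x)=g(x)^{-2}+a$ modulo $b$. Substituting this into the equation
$\wp'^2=4\wp^3-g_2\wp-g_3$, with $g_3=4a^3-g_2a$, we obtain
$$
g'^2=1+3a\,g^2+\Bigl(3a^2-\frac{g_2}4\Bigr)g^4.
$$
Thus $\varphi$ modulo $b$ is the genus \eqref{eq.ochanine}, after the
invertible change of variables $\delta=-3a/2$, $\epsilon=3a^2-g_2/4$.
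\end{proof}

The same example restricts the Hirzebruch genus
$\chi_y=\sum_p\chi(\Omega^p)y^p$.

\begin{corollary}
A topological linear combination of the numbers $\chi(\Omega^p)$ is a linear
combination of the Todd genus and the signature.
\end{corollary}

\begin{proof}
The $\chi_y$ genera of $n$-folds span the space with basis $y^j(1-y)^{n-2j}$,
$0\leq j\leq n/2$. By Riemann--Roch,
$\chi_y(Y)-\chi_y(M)=-\frac\Delta2\,y(1-y)$. Taking products with
$(n-3)$-folds, we see that a topological combination vanishes on all basis
elements with $0<j<n/2$. It is thus a combination of the values at $y=0$ and
at $y=1$.
\end{proof}

For the lower bound we use the homology $L$-class $L_*(X)$ of Goresky and
MacPherson \cite{GM}. Its top component is the fundamental class, and its
component of degree zero is the signature. It is invariant under
orientation-preserving homeomorphisms \cite{CSW}. If $T\subset X$ is a normally
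nonsingular subvariety with normal bundle $\nu$, then the Gysin restriction of
$L_*(X)$ to $T$ is $L^*(\nu)\cap L_*(T)$ \cite{Banagl}.

\begin{proposition}\label{prop.lower}
For $n\geq2$ the numbers $c_1^n$ and $c_1^{n-2}c_2$ are topological.
\end{proposition}

\begin{proof}
Let $X$ be a projective log-terminal $n$-fold, stratified as in Definition
\ref{def.equiv}, with open stratum $X^\circ$. Let $\kappa\in H^2(X,\QQ)$ be the
class of $-K_X$.

We claim that $H^2(X,\QQ)\to H^2(X^\circ,\QQ)$ is injective. Let
$\pi\colon Y\to X$ be a projective resolution which is an isomorphism over
$X^\circ$. If $\alpha$ vanishes on $X^\circ$, then $\pi^*\alpha$ is a
combination of classes of exceptional divisors. It has degree zero on all
contracted curves, so it vanishes by the negativity lemma
\cite[Lemma 3.39]{KM}. Since $X$ has rational singularities, $R^1\pi_*\QQ=0$.
Hence $\pi^*$ is injective on $H^2$, and the claim follows. As $\kappa$
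restricts to $c_1(X^\circ)$, it is preserved by topological equivalences.

Let $Z$ run over the connected components of the strata of complex codimension
two. Transversally to $Z$, the variety $X$ is a quotient $\CC^2/\Gamma_Z$,
where $\Gamma_Z$ is the local fundamental group of $X^\circ$ at a point of
$Z$. Let $r_Z$ be the number of nontrivial conjugacy classes of $\Gamma_Z$. It
is zero if $X$ is smooth along $Z$. Put
$$
P(X)=L_{2n-4}(X)-\sum_Zr_Z[\overline Z]\in H_{2n-4}(X,\QQ).
$$
This class does not depend on the stratification. A topological equivalence
preserves the groups $\Gamma_Z$ and the orientations of all strata, so it
preserves $P(X)$. Thus the numbers $\langle\kappa^n,[X]\rangle$ and
$\langle\kappa^{n-2},P(X)\rangle$ are invariant under topological equivalence.

Now let $\pi\colon Y\to X$ be a projective crepant resolution. The first number
is then $c_1(Y)^n$. Since $p_1=c_1^2-2c_2$, it suffices to prove that
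\begin{equation}\label{eq.pont}
\frac13\int_Y\pi^*c^{n-2}\,p_1(Y)=\langle c^{n-2},P(X)\rangle
\end{equation}
for $c=\kappa$. Both sides are polynomials in the class $c$ of a
$\QQ$-Cartier divisor, so it is enough to prove \eqref{eq.pont} for very
ample $c$.

Let $T$ be the intersection of $n-2$ general members of the corresponding
linear system. It is a normally nonsingular surface in $X$ with Du Val
singularities, and $\widetilde T=\pi^{-1}(T)$ is its minimal resolution. Over
each point of $T\cap Z$ there lie $r_Z$ exceptional curves, and their
intersection form is negative definite. Hence
$$
\sign\widetilde T=\sign T-\sum_Zr_Z\langle c^{n-2},[\overline Z]\rangle.
$$
The signature theorem for $\widetilde T\subset Y$ and the restriction formula
for $T\subset X$ give
\begin{align*}
\sign\widetilde T&=\frac13\int_Y\pi^*c^{n-2}\,p_1(Y)
-\frac{n-2}3\langle c^n,[X]\rangle,\\
\sign T&=\langle c^{n-2},L_{2n-4}(X)\rangle
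-\frac{n-2}3\langle c^n,[X]\rangle.
\end{align*}
These three equalities imply \eqref{eq.pont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.chern}]
The first two statements are Propositions \ref{prop.upper} and
\ref{prop.lower}. The variables $k,\delta,\epsilon$ have degrees $1,2,4$. So
for $n=2,3$ the degree $n$ part of $\QQ[k,\delta,\epsilon]$ has dimension two,
and the two bounds coincide.
\end{proof}

\begin{remark}
For $n\geq4$ we do not know whether any further coefficient of $\psi$ is
topological. The first open cases are the Todd genus and the signature of
crepant resolutions of fourfolds.
\end{remark}

\begin{remark}
Two weaker forms of Totaro's problem are not affected by our examples. First,
one may ask for compatibility with small resolutions only, and give up
agreement with the genus of \cite{BL}. The resolution $Y\to X_1$ contracts
divisors, so it says nothing about this. Second, one may equip the spaces with
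geometric structures that are not determined by homotopy data, such as the
contact structures on the links. These do carry information about
discrepancies \cite{McLean}, and we do not know whether they determine the
elliptic genus.
\end{remark}

\end{document}
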